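\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\gon}{\mathrm{gon}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\G}{\Gamma}
\newcommand{\bg}{\overline{\Gamma}}
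\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the gonality of modular curves of $\cD$-elliptic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the leading term of the gonality of modular curves of
$\cD$-elliptic sheaves as the size $q$ of the constant field grows. In
terms of the genus $g$ of the curve, it is $2g/q$ over $\F_q(T)$ and
$g/q$ over function fields of positive genus. We also list the
hyperelliptic curves, over every global function field and for every
choice of the place at infinity.
\end{abstract}

\maketitle

\section{Introduction}

Ogg \cite{Ogg} found all hyperelliptic curves $X_0(N)$. The same
problem was solved for Shimura curves by Michon \cite{Michon} and Ogg
\cite{Ogg2}, and for Drinfeld modular curves by Schweizer \cite{Sch}.
Papikian \cite{Pap} treated the curves $X^R$ over $\F_q(T)$ which
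parametrize the $\cD$-elliptic sheaves of \cite{LRS}. He showed that
finitely many of them are hyperelliptic for each $q$, and that for odd
$q$ these are the ones whose discriminant has degree $3$.

Hyperellipticity is the first case of the problem of computing the
gonality. Lower bounds linear in the genus are due to Abramovich
\cite{Abr} for classical modular curves and to Cornelissen, Kato and
Kool \cite{CKK} for Drinfeld modular curves. The method of \cite{CKK}
applies to $X^R$ too, but it gives only the order of growth for fixed
$q$. We show that if the degree $n\geq 3$ of the discriminant is fixed,
then
$$
\gon(X^R)=(2+o(1))\,q^{n-3}\qquad (q\to\infty).
$$
Papikian's hyperelliptic family is the case $n=3$. This formula is part
of Theorem \ref{main}, in which the base field, its characteristic and
the place at infinity are arbitrary. The theorem also gives explicit
upper and lower bounds, a finiteness statement in which $q$ and the
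base field vary, and the full list of hyperelliptic curves.

\section{Notation}

Let $C$ be a smooth projective geometrically connected curve over
$\F_q$, of characteristic $p$. Let $F$ be its function field, $g_F$ its
genus, $h_F$ its class number and $P_F(u)$ the numerator of its zeta
function. For a place $x$ put $q_x=q^{\deg x}$. Places of degree one
are called \emph{rational}.

Fix a place $\infty$ of any degree, and let $A$ be the ring of
functions regular outside $\infty$. Let $D$ be a quaternion division
algebra over $F$ split at $\infty$, and let $R$ be its ramification
set. Put
$$
S=R\cup\{\infty\},\qquad m=\sum_{x\in S}\deg x .
$$
Thus $\#S$ is odd and at least $3$. The \emph{type} of $S$ is the list
of the degrees of its places. Let $\La$ be any maximal $A$-order in
$D$, $\G=\La^\times$ and $\bg=\G/\F_q^\times$. We study the projective
curve $X=\G\backslash\Omega$ over $\C_\infty$, where $\Omega$ is the
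Drinfeld half-plane. Its genus is $g(X)$. Gonality is always taken over
an algebraically closed field.

Put $\kappa=2$ if $g_F=0$ and $\kappa=1$ otherwise, and
$$
\Pi=\prod_{x\in S}(q_x-1),\qquad
\mu=\frac{P_F(q)\,\Pi}{(q-1)(q^2-1)},\qquad N=\frac{\mu}{q-1}.
$$
The functional equation gives $\mu=q^{3g_F-3}\zeta_F(2)\Pi$. Hence
\begin{equation}\label{mu}
\mu>q^{3g_F-3}\prod_{x\in S}\rho(q_x),\qquad\text{where }
\rho(\ell)=\frac{\ell^2}{\ell+1}.
\end{equation}

\section{Preliminaries}

Extend $\La$ to a maximal $\cO_C$-order $\cD$. For an $\F_q$-scheme $Y$
write $\sigma=\mathrm{id}_C\times\mathrm{Frob}_Y$. A $\cD$-elliptic
sheaf over $Y$ consists of a chain $\cE_i\subset\cE_{i+1}$ of locally
free right $\cD\boxtimes\cO_Y$-modules of rank one, with
$\cE_{i+2\deg\infty}=\cE_i(\infty)$, and compatible injections
$t:\sigma^*\cE_i\to\cE_{i+1}$. All the cokernels are locally free of
rank $2$ over $Y$. That of $t$ lies on the graph of a map $Y\to C-S$,
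called the zero. We use the following known results.

\begin{thm}\label{known}\hfill
\begin{enumerate}
\item Let $\fn$ be a nonzero proper ideal of $A$ prime to $R$. The
$\cD$-elliptic sheaves of level $\fn$, up to a shift of the index, have
a fine moduli scheme. It is smooth and projective of relative dimension
one over $C-S-\fn$. The curve $Y=\G(\fn)\backslash\Omega$ is a
component of its geometric generic fibre. The group $H=\bg/\G(\fn)$
acts by changing the level structure, and $X=Y/H$ is a component of the
geometric generic fibre of the coarse moduli scheme without level.
\item For each $x\in R$, the curve $X$ is isomorphic over $\overline F$
to a curve of the same kind, with the same $S$, in which $x$ plays the
role of $\infty$.
\item The Euler characteristic of $\bg$ is $-\mu$. In particular
$g(Y)-1=\mu\cdot\#H$.
\item On $\G$-invariant functions on the vertices of the Bruhat--Tits
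tree, the adjacency operator has the simple eigenvalues
$\pm(q_\infty+1)$. Its other eigenvalues have absolute value at most
$2\sqrt{q_\infty}$.
\end{enumerate}
\end{thm}
\begin{proof}
For (1) see \cite[\S\S4--6]{LRS} and \cite[\S4.4]{BS}. Part (2) follows
from \cite[Thms. 4.24, 4.25]{Spiess}, by which the two moduli schemes
are twists of each other. Part (3) is the mass formula, cf.
\cite{Vig}. Part (4) is Drinfeld's theorem \cite{Dr} combined with the
Jacquet--Langlands correspondence.
\end{proof}

For a quadratic extension $L/F$, let $\chi_L(x)$ be $1$, $-1$ or $0$ as
$x$ is split, inert or ramified.

\begin{lem}[Eichler]\label{eichler}
Let $L/F$ be a quadratic extension, possibly inseparable, in which
$\infty$ does not split. Let $\fR\subset L$ be an $A$-order which is
maximal at $R$. The number of $\G$-classes of optimal embeddings
$\fR\to\La$ is
$$
\frac{\#\Pic(\fR)}{\#\Pic(A)}\prod_{x\in R}(1-\chi_L(x)).
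$$
\end{lem}
\begin{proof}
The argument of \cite[III.5]{Vig} does not need separability. There is
one local class at $x\notin S$, and there are $1-\chi_L(x)$ at
$x\in R$. Collect the global classes for the orders attached to all
ideal classes of $\La$. The group $\Pic(\fR)$ acts freely on this set,
and its orbits are the systems of local classes. The reduced norm
identifies the ideal classes with $\Pic(A)$. Since $\infty$ does not
split, the norm $\Pic(\fR)\to\Pic(A)$ is onto, so all ideal classes
contribute equally.
\end{proof}

The nontrivial stabilizers of $\bg$ on $\Omega$ have order $q+1$. They
occur only for odd $\deg\infty$, and come from embeddings of
$\F_{q^2}A$. The Hurwitz formula now gives, as in \cite{PapGenus},
\begin{equation}\label{genus}
g(X)=1+\mu-\frac{q}{q+1}\,2^{\#S-2}P_F(-1)\,\wp,
\end{equation}
where $\wp=1$ if all places of $S$ have odd degree and $\wp=0$
otherwise.

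\section{Main result}

\begin{thm}\label{main}\hfill
\begin{enumerate}
\item If $g(X)>0$, then $\gon(X)\leq\kappa N$. For every $X$ and every
place $x$,
$$
\gon(X)\geq\Bigl(\frac{q_x-1}{q_x+1}\Bigr)^4\frac{\mu}{q_x-1}-1 .
$$
In particular $\gon(X)\geq(1-8/q)N-1$ if $F$ has a rational place.
\item For each $d$, only finitely many pairs $(F,S)$, with $q$
arbitrary, give $\gon(X)\leq d$, apart from those with $g_F=0$ and
$m\leq4$.
\item Fix $(g_F,m)\neq(0,3)$. As $q\to\infty$ through all prime powers,
$$
\gon(X)=(\kappa+o(1))\,q^{3g_F+m-4}=(\kappa+o(1))\,g(X)/q .
$$
\item $X$ is hyperelliptic (of genus at least $2$) exactly in the
following cases.
\begin{enumerate}
\item $g_F=0$ and $S$ has type $(1,1,2)$. The genus is $q$.
\item $F=\F_2(T)$ and $S$ has type $(1,1,3)$, or has type
$(1,1,1,2,3)$, or is $\PGL_2(\F_2)$-equivalent to
$\{T,\,1/T,\,T^4+T+1\}$. The genera are $2$, $8$ and $6$.
\item $q=2$, $g_F=1$, $h_F=4$ and $S$ has type $(1,1,1)$. The genus is
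$2$.
\end{enumerate}
\end{enumerate}
\end{thm}

The lower bound in (1) adapts two known methods: Ogg's count of
supersingular points \cite{Ogg}, and the use of spectra and brambles of
dual graphs \cite{CKK}, \cite{AK}, \cite{DG}. Part (4) follows the
strategy of \cite{Ogg2}, \cite{Sch} and \cite{Pap}. The main new points
are the upper bound, which comes from theta functions of rank two
bundles on $C$, and the factor $2$ in (3). For the latter we use
Wronskians in the manner of St\"ohr and Voloch \cite{SV}, and a
nonstandard Frobenius as in \cite{Hr}.

\medskip

Let $k\supset\F_q$ be algebraically closed, and let $c\in C(k)$ lie
outside $S$ and $\fn$. We also write $Y$ for the specialization at $c$
of the curve in Theorem \ref{known}(1). Put $\nu=N\cdot\#H$, so that
$g(Y)-1=(q-1)\nu$. Let $\pi:C\times Y\to Y$ be the projection, and let
$a_1,\dots,a_m\in C(k)$ be the points above $S$.

By Tsen's theorem, $\cD\otimes k$ is an order in $M_2(k(C))$. It is an
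Iwahori order above $R$ and is maximal elsewhere. For each
$\cD$-stable vector bundle $G$ on $C_k$ with generic fibre $k(C)^2$, we
get rank two bundles $\cE_i\otimes_\cD G$ on $C\times Y$. They all have
the same generic fibre. Call a bundle $V$ with this generic fibre a
\emph{lattice} if it equals one of them near each $\{a\}\times Y$.

Near a point $a$ outside $S$, the lattices are the $V(na)$. Near $a_i$
there is one further lattice between $V(-a_i)$ and $V$. It defines a
line subbundle of $V|_{a_i}:=V|_{\{a_i\}\times Y}$, the \emph{flag} at
$a_i$. For $I\subset\{1,\dots,m\}$ let $V[I]\subset V$ be the lattice
of sections which lie in the flag at $a_i$ for all $i\in I$. By Morita
equivalence, $V$ and its flags determine the chain $(\cE_i)$.

The map $t$ gives a bijection $V\mapsto V^-$ of the set of lattices
such that
$$
V_1:=\sigma^*V^-\subset V,\qquad V/V_1\text{ is a line bundle on }
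\{c\}\times Y .
$$
Iterating, we get a chain $V=V_0\supset V_1\supset V_2\supset\cdots$,
in which $V_i$ is the pull-back of a lattice by $\sigma^i$. Let
$\omega$ be the kernel of $V_1|_c\to V|_c$. As a Frobenius pull-back,
$V_1$ has a canonical connection $\nabla$ along $Y$.

\begin{lem}\label{degree}
The map $\omega\to(V_1|_c/\omega)\otimes\Omega^1_Y$ induced by $\nabla$
is an isomorphism. For every lattice $V$, the bundles $V|_a$ and the
flags have degree $0$, and
$$
\deg\omega=\deg V/V_1=(q-1)\nu,\qquad \deg\det R\pi_*V=-\nu .
$$
\end{lem}
\begin{proof}
Along a tangent vector of $Y$ the sheaves $\sigma^*\cE_i$ are constant,
and $\cE_{i+1}$ is the modification of $\sigma^*\cE_i$ specified by
$\omega$. If $\omega$ is also constant, the deformation is trivial. The
tangent vector is then zero, because the moduli scheme is fine. This
proves the first claim.

The degree of $V|_a$ depends on neither $a$ nor $V$, and $\sigma^*$
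multiplies it by $q$. It is therefore $0$. The degrees of the flags
form a finite set stable under multiplication by $q$, so they vanish
too. The first claim now gives $\deg V/V_1=\deg\omega=g(Y)-1$. Any two
lattices differ by modifications with quotients of degree $0$, so
$\delta=\deg\det R\pi_*V$ is independent of $V$. From $V_1\subset V$ we
get $\delta=q\delta+(q-1)\nu$.
\end{proof}

\begin{lem}\label{natural}
On the generic fibre of $\pi$, every lattice has $h^0=0$ or $h^1=0$.
\end{lem}
\begin{proof}
Consider $V_1\subset V\subset V_1(c)$, where both inclusions have
colength one. If $h^0(V_1)=h^0(V)$, then $h^1(V_1)=h^1(V)+1$. Otherwise
$V$ has a section $s$ outside $V_1$. By Lemma \ref{degree}, $\nabla s$
gives a section of $V_1(c)$ outside $V$. Then $h^0(V_1(c))=h^0(V)+1$
and $h^1(V_1(c))=h^1(V)$.

Both $V_1$ and $V_1(c)$ are pull-backs of lattices. So we can always
pass to another lattice which increases $(h^0,h^1)$ by $(1,0)$ or
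$(0,1)$. But there are finitely many lattices up to twists by line
bundles on $C_k$. Hence $h^0+h^1$ is bounded on those with
$h^0h^1\neq0$, and there can be none.
\end{proof}

\begin{lem}\label{ss}
Let $k=\overline\F_q$, let $c$ lie above $o\notin S$, and put
$K=k(Y)^H$. There is a line subbundle $\cH\subset V_1|_c$ of degree
$-q_o(q-1)\nu$ which is a Frobenius pull-back. The set $\Sigma$ where
$\cH=\omega$ has $(q_o-1)(q-1)\nu$ points. They are fixed by a purely
inseparable endomorphism $\varphi$ of $Y$ of degree $q_o^2$. Moreover
$$
\gon(X)\geq\gon(K)\geq\frac{(q_o-1)\mu}{q_o^2+1}.
$$
\end{lem}
\begin{proof}
Put $e=\deg o$. The quotient $V_i/V_{i+1}$ lies over $c^{q^i}$, so
$V_1=V_e$ near $c$. Let $\cH$ be the image of $V_{e+1}$ in $V_1|_c$.
Its degree is as stated. It is horizontal for $\nabla$, so by Lemma
\ref{degree} the map $\cH\to V_1|_c/\omega$ has only simple zeros. This
gives $\#\Sigma$.

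At a point of $\Sigma$ we have $V_{e+1}=V(-c)$ near $c$, for every $V$.
Applying $\sigma^j$ for $0\leq j<e$ gives $V_{2e}=V(-o)$. So there
$t^{2e}$ identifies $\sigma^{2e*}\cE_i$ with $\cE_{i+2e}(-o)$. Let
$\varphi$ be the $q_o^2$-Frobenius of the fibre at $o$, followed by the
automorphism $(\cE_i)\mapsto(\cE_{i-2e}(o))$. It fixes $\Sigma$
pointwise, and so it preserves $Y$.

For a nonconstant $f\in k(Y)$, the maps $f$ and $f\circ\varphi$ have
different degrees. Hence they agree at no more than $(q_o^2+1)\deg f$
points. Since $g(Y)\geq2$, the group $H$ still acts faithfully after
specialization. The bound for $\gon(K)$ follows, and $K$ is the
function field of a reduction of $X$. Gonality does not increase under
reduction.
\end{proof}

Put
$$
\alpha(\ell)=\frac{2(\ell^2+1)}{\ell-1},\qquad
\beta(\ell)=\ell-1+2(\ell+1)\frac{\sqrt\ell+1}{\sqrt\ell-1}\geq\alpha(\ell).
$$

\begin{prop}\label{lower}
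The lower bound in Theorem \ref{main}(1) holds. If $X$ is
hyperelliptic, then $\mu\leq\alpha(q_x)$ for all $x\notin S$, and
$\mu\leq\beta(q_x)$ for all $x$.
\end{prop}
\begin{proof}
For $x\notin S$ use Lemma \ref{ss}. For $x\in S$ we may assume
$x=\infty$, by Theorem \ref{known}(2). Put $\ell=q_x$ and
$\lambda=2\sqrt\ell$. Let $G$ be the quotient of the Bruhat--Tits tree
by $\bg$. Give each vertex and edge the mass $1/\#(\text{stabilizer})$.
The graph $G$ is bipartite, and each colour class has mass
$n=\mu/(\ell-1)$.

Let $f:X\to\PP^1$ have degree $d$. The graph $G$ lies in the Berkovich
space of $X$, so $f$ maps it continuously to a tree, with at most $d$
points in each fibre. Finitely many subtrees which meet pairwise have a
common point. So, given finitely many closed connected subsets of $G$
which meet pairwise, one fibre of $f$ meets them all.

Apply this first to the connected subgraphs of vertex mass greater than
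$n$. We get a set $Z$ of at most $d$ vertices such that each component
$U$ of $G-Z$ has mass at most $n$. By Theorem \ref{known}(4), the edges
leaving $U$ have mass at least $(\ell+1-\lambda)\,\mathrm{mass}(U)/2$.
They all end in $Z$, so $(\ell+1-\lambda)(2n-d)\leq2(\ell+1)d$. For
$d=2$ this says $\mu\leq\beta(\ell)$.

Next take the connected induced subgraphs on which the compressed
adjacency operator has an eigenvalue greater than $\lambda$. By Theorem
\ref{known}(4), any two of them meet or are joined by an edge. Mark an
interior point on each edge, so that the marked points have distinct
images. Extend each subgraph to the marked points of the edges leaving
it. A fibre contains at most one marked point, so some set $Z$ of at
most $d+1$ vertices meets all our subgraphs. The adjacency operator of
$G-Z$ then has norm at most $\lambda$.

Let $an$ and $bn$ be the masses of the colour classes of $G-Z$. Put
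$v=\sqrt{(1-a)(1-b)}$ and $s=\lambda/(\ell+1)$. Pairing the two
characteristic functions gives
$\lambda\sqrt{ab}\geq(\ell+1)ab-\lambda v\sqrt{ab}$, so
$\sqrt{ab}\leq s(1+v)$. Also $\sqrt{ab}+v\leq1$. Therefore
$$
a+b-1=ab-v^2\leq\min\Bigl(s,\frac{s^2}{1-s^2}\Bigr)\leq1-(1-s^2)^2 .
$$
For the last step, use the first term if $s\geq1-s^2$ and the second
otherwise. Thus $d+1\geq(2-a-b)n\geq(1-s^2)^2n$, which is the required
bound.
\end{proof}

\noindent\textit{Proof of parts (1) and (2) of Theorem \ref{main}.}
For the upper bound take $k=\C_\infty$.

Suppose $g_F\geq1$. Choose a lattice $V$ of Euler characteristic $0$ on
the fibres $V_y=V|_{C\times y}$. For $M\in\Pic^0(C_k)$, the line bundle
$(\det R\pi_*(V\otimes M))^{-1}$ has degree $\nu$. Its canonical
section $\theta_M$ vanishes exactly where $H^0(V_y\otimes M)\neq0$, and
$\theta_M\neq0$ by Lemma \ref{natural}.

The inclusion $\sigma^*V^-\subset V$ confines the class of $\det V_y$
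to one fibre of the Lang map, so this class is constant. Thus $\det V$
is an external product, and $\det V|_a$ does not depend on $a$. It
follows that our line bundles are all isomorphic, compatibly with
changes of level structure. So $\theta_M/\theta_{\cO}$ is a function on
$X$ of degree at most $N$. Take $y$ with $\theta_\cO(y)\neq0$. By
Nagata's theorem, $V_y$ has a line subbundle of degree at least
$(g_F-2)/2$, hence at least $0$. So $\theta_M(y)=0$ for some $M$, and
then $\theta_M/\theta_\cO$ is not constant.

Suppose $g_F=0$. Choose $V$ of degree $0$ on the fibres. By Lemma
\ref{natural} it is trivial on the generic fibre, so $\pi_*V$ has rank
$2$ and degree at least $-\nu$. Let $\phi_i$ be the evaluation map from
$\pi_*V$ to $V/V[\{i\}]$, a line bundle of degree $0$. Lemma
\ref{natural} for $V[\{i,j\}]$ shows that $\phi_i\wedge\phi_j\neq0$ for
$i\ne j$. This is a section of a line bundle of degree at most $\nu$.
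So the cross-ratio of any four flags has degree at most $2\nu$ on $Y$.
It is $H$-invariant, and has degree at most $2N$ on $Y/H$. This
estimate holds for every $k$ and $c$.

Assume that no cross-ratio is nonconstant. Then the chain $(\cE_i)$ has
the same isomorphism class at almost all points of $Y$. For this chain
the maps $t:\sigma^*\cE_\bullet\to\cE_{\bullet+1}$ form a vector space.
The determinant of the induced map $\sigma^*V^-\to V$ is a section of
$\cO(1)$, quadratic in $t$. We get a $\cD$-elliptic sheaf with zero $c$
exactly when it is nonzero and vanishes at $c$. So $X$ is dominated by
a component of a variety defined by one quadratic equation, and
$g(X)=0$. This proves (1).

For (2), let $\ell$ be the least $q_x$. If $\gon(X)\leq d$, then
$\mu\leq81(d+1)\ell$. When $g_F\geq1$, inequality \eqref{mu} bounds
$q$, $g_F$ and $m$. When $g_F=0$, it gives $\mu/\ell>q^{-4}\rho(q)^m$,
which bounds $q$ and $m$ if $m\geq5$. \hfill$\square$

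\medskip

Part (3) needs two more lemmas. The first is a variant of the
St\"ohr--Voloch bound. We write $D^{(i)}$ for Hasse derivatives. For
$i<q$ they act on rational sections of a Frobenius pull-back, through
any pulled-back frame.

\begin{lem}\label{wronski}
Let $\cV$ be a bundle on $Y$ of rank $n+1$ and degree $0$. Let $\cU$
and $\cL$ be line subbundles which agree on a finite set $\Sigma$, and
suppose that $\cU\subset\cV$ is a pull-back by the $q$-Frobenius. Let
$v$ be a rational section of $\cL$. If $\eps<q$ and
$v,D^{(1)}v,\dots,D^{(\eps)}v$ span $\cV$ generically, then
$$
n\,\#\Sigma\leq-\deg\cU-n\deg\cL+n\eps(2g(Y)-2).
$$
\end{lem}
\begin{proof}
The map $\cL\to\cV/\cU$ extends to $\cL(\Sigma)$. Take the
lexicographically least $i_1<\dots<i_n\leq\eps$ for which the
$D^{(i_j)}v$ span $\cV/\cU$. As in \cite[\S1]{SV}, their determinant is
a nonzero regular section of
$\det(\cV/\cU)\otimes\cL(\Sigma)^{-n}\otimes(\Omega^1_Y)^{\sum i_j}$.
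So this bundle has nonnegative degree.
\end{proof}

In characteristic zero, the next lemma is close to the fact that
$\SL_2$ conformal blocks of level one on $\PP^1$ have dimension at most
one, cf. \cite{Be}.

\begin{lem}\label{invariant}
Let $b=(b_1,\dots,b_m)$ have distinct entries in an algebraically
closed field, with no nonempty subset of the entries summing to zero.
Let $\PGL_2$ act diagonally on $(\PP^1)^m$, with affine coordinates
$x=(x_1,\dots,x_m)$.
\begin{enumerate}
\item No nonzero effective divisor is invariant under both $\PGL_2$ and
all the translations $x\mapsto x+sb$.
\item Let $r$ be $1$ or a power of the characteristic, and let $\psi$
be a nonconstant $\PGL_2$-invariant rational function. Then
$\psi(x+sb)$ is not a fractional linear function of $s^r$.
\end{enumerate}
\end{lem}
\begin{proof}
An invariant effective divisor is given by an $\SL_2$-invariant form
$P(x)$, of degree $d_i$ in $x_i$, say. It is homogeneous of degree
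$d=\frac12\sum d_i$. Suppose $P(x+sb)$ has degree at most $r$ in $s$.
By homogeneity, $P$ has multiplicity at least $d-r$ at $b$.

The transformation $y\mapsto1/(y-b_i)$ sends $b$ to the point with
$x_i=\infty$ and other coordinates $b^{(i)}=(1/(b_j-b_i))_{j\neq i}$.
So the coefficient $P_i$ of $x_i^{d_i}$ in $P$ has multiplicity at
least $d-r$ at $b^{(i)}$. It is homogeneous of degree $d-d_i$. Hence
$d_i\leq r$. If $d_i=r$, then $P_i$ is invariant under translation by
multiples of $b^{(i)}$. Taking $r=0$ proves (1).

For (2), take a counterexample with $r$ minimal. Write $\psi=P/Q$ with
$P,Q$ coprime invariant forms having the same $d_i$. Both $P(x+sb)$ and
$Q(x+sb)$ involve only the powers $s^0$ and $s^r$. Put
$$
\mathsf e_j=\sum b_i^j\partial_i,\qquad
\mathsf h_j=\sum b_i^j(d_i-2x_i\partial_i),\qquad
\mathsf f_j=\sum b_i^j(d_ix_i-x_i^2\partial_i).
$$
Suppose $r\geq2$. Then $\mathsf e_0P=\mathsf e_1P=0$. By invariance,
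$\mathsf e_jP=0$ implies $\mathsf f_jP=0$. Substituting $x+sb$ for $x$
then gives
$$
(\mathsf f_j+s\,\mathsf h_{j+1}-s^2\mathsf e_{j+2})P\equiv0\pmod{s^r}.
$$
If $r\geq3$, all the $\mathsf e_j$ kill $P$, and hence so do all the
$\partial_i$. The same holds for $Q$. Then $\psi$ is a $p$-th power,
contrary to minimality. If $r=2$, the characteristic is $2$ and
$0=\mathsf h_1P=(\sum b_id_i)P$, so no $d_i$ equals $1$. Thus
$d_i\in\{0,r\}$ in all remaining cases.

Regard $x$ as a system of flags on $V=\cO^2$ at the points $b_i$ of a
projective line. Put $I=\{i:d_i=r\}$. For general $x$ the bundle $V[I]$
has a fixed isomorphism class, and $\psi$ is a rational function of its
$m$ flags. Moving the flag of $V[I]$ at $i\notin I$ changes only $x_i$,
and so does not change $\psi$. Moving the flag at $i\in I$ replaces $V$
by another upper modification of $V[\{i\}]$ at $b_i$. In coordinates
with $x_i=\infty$, this translates the other $x_j$ by a multiple of
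$b^{(i)}$. So it does not change $\psi=P_i/Q_i$. Hence $\psi$ is
constant, a contradiction.
\end{proof}

\noindent\textit{Proof of part (3) of Theorem \ref{main}.}
For large $q$ the field $F$ has a rational place, and
$N\sim q^{3g_F+m-4}\sim g(X)/q$. So (1) settles the case $g_F\geq1$.

Let $g_F=0$ and $m\geq4$. Suppose that $0<\eta<1$ and
$\gon(X)\leq(2-\eta)N$ along a sequence with $q\to\infty$. All bounds
below are uniform along this sequence. Let $k=\overline\F_q$. Choose a
coordinate $T$ on $C_k$ which is finite at the $a_i$. For large $q$
there is a rational point $c\notin S$, with $T(c)$ finite, such that
the $b_i=1/(a_i-c)$ satisfy the hypothesis of Lemma \ref{invariant}. We
use the notation of Lemma \ref{ss}. Let $f\in K$ be a nonconstant
function of least degree. It is separating, and
$(1-o(1))N\leq\deg f\leq(2-\eta)N$.

\smallskip
\emph{Step 1: coordinates.} Take $V$ of degree $0$ on the fibres, and
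work on the generic fibre of $\pi$. By Lemma \ref{natural},
$V_1\cong\cO\oplus\cO(-1)$. Let $e_1,e_2$ be a corresponding basis,
with $e_2$ having its pole at $T=\infty$. The same lemma, applied to
lattices of Euler characteristic $0$, shows that the flags have the
form $e_2+u_ie_1$, and that we can arrange $u_1=u_2=0$, $u_3=1$. This
fixes the basis up to a common scalar, and we take it to be a Frobenius
pull-back.

Write $\omega=\langle e_2+ze_1\rangle$. The $u_i$ and $z$ are
$H$-invariant, so $u_i\in K^q$ and $z\in K$. By Lemma \ref{degree}, $z$
is separating. In the basis $e_1$, $(e_2+ze_1)/(T-c)$ of $V$, the flags
have coordinates
\begin{equation}\label{flags}
(u_i-z)\,b_i\qquad(1\leq i\leq m).
\end{equation}

\smallskip
\emph{Step 2: relations over $K^q$.} We prove two claims.
\begin{itemize}
\item[(a)] If $h\in K$ has degree $O(N)$, then $f$ and $h$ satisfy a
nonzero polynomial equation of bounded degree whose coefficients are
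$q$-th powers of functions of degree $O(N)$.
\item[(b)] $f$ is a fractional linear function of $z$ over $K^r$, where
$r\leq q$ is a power of $p$ and $q/r$ is bounded.
\end{itemize}

For (a), let $\deg f,\deg h\leq c_0N$. Fix an integer $a$ with
$n=a^2-1\geq4ac_0$. In Lemma \ref{wronski} take $\cV$ trivial,
$v=(f^ih^j)_{0\leq i,j<a}$, $\cU=\varphi^*\cL$ and
$\eps=\lfloor q/8\rfloor$. Its inequality would give
$(q-1)^2\leq(q^2+n)/2+q^2/4$, which fails for large $q$.

For (b), let $\cL_f\subset\cO^2$ be spanned by $(1,f)$. Take
$\cV=\cO^2\otimes V_1|_c$, $\cL=\cL_f\otimes\omega$,
$\cU=\varphi^*\cL_f\otimes\cH$ and $\eps=\lfloor\eta q/7\rfloor$. Here
$v=(1,z,f,fz)$. The inequality would give
$$
3(q-1)^2\leq(2-\eta)(q^2+3)+q(q-1)+\tfrac67\eta q^2,
$$
which also fails. So in both cases the derivatives do not span.

Put $h=z$ in case (b). For $y\in K$ let $y(s)=\sum D^{(i)}y\,s^i$, with
derivatives taken with respect to $f$. The \emph{contact} of a
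polynomial $\Phi$ in two variables over $K$ is the order in $s$ of
$\Phi(f(s),h(s))$. We have found a nonzero $\Phi$, of degree at most a
constant $c_1$, with contact at least $\eps'=\lfloor\delta q\rfloor$
for a constant $0<\delta<1$. Passing to a factor and decreasing
$\delta$, we may assume that $\Phi$ is irreducible and has a
coefficient equal to $1$. In case (b) it has bidegree $(1,1)$, since
$f$ and $z$ are separating.

By B\'ezout's theorem, a polynomial of degree at most $\deg\Phi$ and
contact greater than $c_1^2$ is a multiple of $\Phi$. So $\Phi$ is
determined by boundedly many linear equations, involving derivatives of
bounded order. The genus of $K$ is $O(qN)$. Hence in case (a) the
coefficients of $\Phi$ have degree $O(qN)$.

Apply $y\mapsto y(\tau)$ to the coefficients of the series
$\Phi(f(s),h(s))$, and then replace $s$ by $s-\tau$. This gives
$$
\sum_i\tau^i\,(D^{(i)}\Phi)(f(s),h(s))\in(s-\tau)^{\eps'}K[[s,\tau]],
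$$
where $D^{(i)}$ acts on the coefficients of $\Phi$. So $D^{(i)}\Phi$
has contact at least $\eps'-i$. For $i>0$ it lacks the monomial with
coefficient $1$. It therefore vanishes for $0<i<\eps'-c_1^2$. Thus the
coefficients of $\Phi$ lie in $K^r$, where $r$ is the least power of
$p$ with $r\geq\eps'-c_1^2$; compare \cite{GV}. This proves (b), and
$\Phi^{q/r}$ is the equation required in (a).

\smallskip
\emph{Step 3: functions of degree $O(N)$.} Let $k^*\subset K^*$ be the
ultraproducts of the fields $k\subset K$ along a nonprincipal
ultrafilter. The $q$-th power maps give an endomorphism $\sigma$ of
$K^*$. Put $K_j=\sigma^jK^*$. The functions of degree $O(N)$ form a
subfield $\cK$, which is algebraically closed in $K^*$. We claim that
\begin{equation}\label{trdeg}
\mathrm{trdeg}(\cK/k^*)\leq m-3 .
\end{equation}

Put $f_i=\sigma^if$. In each factor, the monomials in
$f_0,\dots,f_{j-1}$ with exponents less than $q$ form a basis of $K$
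over $K^{q^j}$. So $f_0,\dots,f_{j-1}$ are algebraically independent
over $K_j$. By (a) and induction,
\begin{equation}\label{alg}
\cK\text{ is algebraic over }(\sigma^j\cK)(f_0,\dots,f_{j-1}).
\end{equation}

Let $h_1,\dots,h_n\in\cK$ be algebraically independent over $K_j$. Add
$j-n$ of the $f_i$ to get a transcendence basis $h'$ of
$K_j(h_1,\dots,h_n,f_0,\dots,f_{j-1})$ over $K_j$. Choose
$0\neq\Delta\in K_j[h']$ such that all the $\Delta f_i$ are integral
over $K_j[h']$. These integral equations hold in almost every factor.
There, $\Delta^{jq}$ times any of our $q^j$ basis monomials is a
combination of a bounded set of monomials in the $\Delta f_i$. The
coefficients are polynomials of degree $O(q)$ in $h'$ over $K^{q^j}$.
The monomials of degree $O(q)$ in $h_1,\dots,h_n$ lie in a
Riemann--Roch space of dimension $O(qN)=O(q^{m-3})$. Therefore
$q^j=O(q^{m-3}q^{j-n})$, that is, $n\leq m-3$.

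Now let $h$ be any finite tuple in $\cK$. Let $Z_j$ be its Zariski
locus over the algebraic closure of $K_j$. These irreducible varieties
increase with $j$ and have dimension at most $m-3$. So they equal a
fixed $Z$ for large $j$. By \eqref{alg} and the independence of the
$f_i$ over $K_j$, the variety $Z_j$ is defined over the algebraic
closure of $\sigma^j\cK$. So the field of definition of $Z$ is
algebraic over both $\sigma^j\cK$ and $\sigma^{j+1}\cK$.

It remains to show that an element algebraic over both $\cK$ and
$\sigma\cK$ lies in $k^*$. The coefficients of its minimal polynomial
over $K^*$ have degree $O(N)$ as functions, and bounded algebraic
degree over $K^q$. So they are $r$-th powers with $q/r$ bounded. Their
$r$-th roots have degree $O(N/q)<\deg f$, and are therefore constant.
Thus $Z$ is defined over $k^*$, which proves \eqref{trdeg}.

\smallskip
\emph{Step 4: $u=(u_4,\dots,u_m)$ and $z$ are algebraically independent
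over $k^*$.} Work over the ultraproduct $E$ of the fields $k(Y)$. All
steps of the chain $V_{2m}\subset\dots\subset V_1\subset V$ are
modifications at $c$, because $c$ is rational. The flagged bundle $V_i$
is defined over $\sigma^iE$. By Lemma \ref{degree}, the point of
$\PP^1$ which specifies $V_{i-1}\supset V_i$ is the $q^{i-1}$-th power
of a separating function. So it lies in $\sigma^{i-1}E$ and is
transcendental over $\sigma^iE$. Thus our chain is the generic point,
over $\sigma^{2m}E$, of the tower of $\PP^1$-bundles which parametrizes
all such chains starting from $V_{2m}$.

It suffices to show that every flagged pair $V_1'\subset V'$ of the
form in Step 1 ends such a chain. By Lemma \ref{natural},
$V_{2m}\cong\cO(-mc)^2$. Choose bases of this bundle and of
$V'\cong\cO^2$ in which all flags have finite coordinates. By
interpolation, a matrix
$\left(\begin{smallmatrix}1&P\\0&1\end{smallmatrix}\right)$, with $P$ a
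polynomial of degree less than $m$ in $1/(T-c)$, takes the first system
of flags to the second. It embeds $V_{2m}$ in $V'(-c)\subset V_1'$, and
is an isomorphism away from $c$. Refining this inclusion gives the
chain.

\smallskip
\emph{Step 5: conclusion.} Let $\cK_0$ be generated over $k^*$ by the
cross-ratios of \eqref{flags}. They have degree at most $2N$, so
$\cK_0\subset\cK$. Adjoin indeterminates $\xi,\xi'$ and put
$x_i=\xi(u_i-z)b_i+\xi'$. Then
$$
L:=k^*(x_1,\dots,x_m)=k^*(u,z,\xi,\xi').
$$
By Step 4 the $x_i$ are algebraically independent, and
$\cK_0=L^{\PGL_2}$ has transcendence degree $m-3$. So $f$ is algebraic
over $\cK_0$, by \eqref{trdeg}. Choose $r$, equal to $1$ or to a power
of the characteristic of $k^*$, such that $\psi=f^r$ is separable over
$\cK_0$. The action of $\PGL_2$ extends to $L(\psi)$, fixing $\psi$.

By (b), $f$ is fractional linear in $z$ with coefficients algebraic
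over $K_1$. Now $z$ is transcendental over $K_1\supset k^*(u)$, while
$f$ is algebraic over $k^*(u,z)$. So the coefficients can be taken
algebraic over $k^*(u)$. By Galois theory, $L(\psi)=k'(z,\xi,\xi')$ for
a finite separable extension $k'$ of $k^*(u)$. The translation
$x\mapsto x+sb$ is the substitution $z\mapsto z-s/\xi$. So it also
extends to $L(\psi)$.

By Lemma \ref{invariant}(1), the normalization of $(\PP^1)^m$ in
$L(\psi)$ has no branch divisor. By purity it is \'etale, and
$(\PP^1)^m$ is simply connected. Hence $\psi\in L$. But $\psi$ is
nonconstant and $\PGL_2$-invariant, and $\psi(x+sb)$ is fractional
linear in $s^r$. This contradicts Lemma \ref{invariant}(2).
\hfill$\square$

\medskip

For part (4) we use the Atkin--Lehner group $W\subset\Aut(X)$, the
quotient of the normalizer of $\La$ in $D^\times$ by $F^\times\G$. By
Eichler's norm theorem, the reduced norm identifies $W$ with
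$$
\{a\in F^\times:\mathrm{ord}_x(a)\text{ is even for all }x\notin S\}
/\F_q^\times F^{\times2}.
$$
The $S$-units show that $W$ contains $(\Z/2\Z)^{\#S-1}$. Write $w_a$
for the element attached to $a$, and $I(a)\subset S$ for the set of
places where $a$ has odd order. If $q$ is even and $w_a\neq1$, then
$\mathrm{div}(da/a)=2B_a-I(a)$. Here $B_a$ is effective, is disjoint
from $I(a)$, and has degree $g_F-1+\frac12\deg I(a)$. Let $B_a'$ be its
part outside $S$.

Parts (1) and (3) of the next proposition extend
\cite[Prop. 4.12, Thm. 4.5]{Pap}.

\begin{prop}\label{AL}\hfill
\begin{enumerate}
\item If $q$ is odd and $I(a)\neq\emptyset$, then
$$
\#\Fix(w_a)=\sum_L\frac{h_L}{h_F}\prod_{x\in S}(1-\chi_L(x)),
$$
where $L$ runs over the two fields $F(\sqrt{\epsilon a})$,
$\epsilon\in\F_q^\times$.
\item If $q$ is even and $w_a\neq1$, then
$\#\Fix(w_a)=\sum_{0\leq B\leq B_a'}q^{\deg B}$.
\item If $R$ contains a place of even degree, then $\Aut(X)=W$.
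\item Let $g(X)\geq2$ and let $w$ be an involution of $X$. Then $X/w$
is rational if and only if $\#\Fix(w)$ is $2g(X)+2$ for odd $q$, or
$g(X)+1$ for even $q$. If $X$ is hyperelliptic, every other involution
has at most $4$, respectively $2$, fixed points.
\end{enumerate}
\end{prop}
\begin{proof}
A fixed point of $w_a$ lifts to a point of $\Omega$ fixed by a
representative $\gamma$ of $w_a$. Suppose $\gamma^2\notin F$. Then the
point is elliptic and $F(\gamma)=\F_{q^2}F$. In (1) this is impossible,
because the places of $I(a)$ are inert in this field. In (2),
$\gamma^{q+1}$ represents $w_a$ and has square in $F$. It is separable
over $F$, so it lies in $F$, which is again impossible. Hence
$\gamma^2\in F$, and $\infty$ does not split in $L=F(\gamma)$.

Fix $L\subset\C_\infty$. An embedding of $L$ in $D$ has a unique fixed
point whose eigenvalue is this inclusion. So the fixed points of $w_a$
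correspond to the $\G$-classes of embeddings under which
$\sqrt{\epsilon a}$ normalizes $\La$. At $x\notin S$ this condition
says that $\sqrt{\epsilon a}$, scaled by $F_x^\times$ to be a unit,
lies in $\La_x$. At $x\in R$ it is automatic, and only maximal orders
embed optimally there.

For odd $q$ we are therefore counting optimal embeddings of the maximal
order $\fR$. We have $\#\Pic(\fR)/\#\Pic(A)=(1-\chi_L(\infty))h_L/h_F$,
so Lemma \ref{eichler} gives (1).

For even $q$ we have $L=F^{1/2}$. Write a local unit as
$y=y_0^2+\varpi y_1^2$, with $\varpi$ a uniformizer. Then
$\cO_x[\sqrt y]$ has conductor $y_1$, and $dy=y_1^2d\varpi$. So we are
counting optimal embeddings of the orders of conductor $B\leq B_a'$.
Such an order has class number $q^{\deg B}\#\Pic(A)$, which gives (2).

In (3) the group $\bg$ is torsion-free. So every automorphism comes
from some $\gamma\in\PGL_2(\C_\infty)$ normalizing $\bg$ \cite{GvdP}.
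Then $\gamma$ normalizes $[\G,\G]$, which spans $D$ over $F$. By the
Skolem--Noether theorem, $\gamma$ comes from $D^\times$. It normalizes
the units of norm one in $\La$, which are dense in $\SL_2(\cO_x)$ for
$x\notin S$. Hence it normalizes $\La$.

For (4) let $g'$ be the genus of $X/w$. For odd $q$ the Hurwitz formula
gives $\#\Fix(w)=2g(X)+2-4g'$. Mumford curves are ordinary, so for even
$q$ the Deuring--Shafarevich formula gives $\#\Fix(w)=g(X)+1-2g'$. If
$X$ is hyperelliptic and $g'>0$, Castelnuovo's inequality gives
$g(X)\leq2g'+1$.
\end{proof}

\noindent\textit{Proof of part (4) of Theorem \ref{main}.}
We use Proposition \ref{lower} to list the candidates, and Proposition
\ref{AL} to decide them. Genera come from \eqref{genus}. We have
$$
\alpha(2)=\alpha(3)=10,\quad\alpha(4)=\tfrac{34}3,\quad
\alpha(8)=\tfrac{130}7,\quad\beta(2)<36,\quad\beta(3)<32,
$$
and $\beta(\ell)\leq7\ell+5$ for $\ell\geq4$. For odd $q$ we may assume
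$\#S=3$, since $(\Z/2\Z)^4$ cannot act faithfully on a hyperelliptic
curve \cite[Lem. 4.6]{Pap}. If $S$ contains a place of even degree, we
may assume that it lies in $R$, by Theorem \ref{known}(2). Then
$\Aut(X)=W$.

\smallskip
\emph{The case $g_F=0$, $m\leq4$.} Type $(1,1,1)$ has genus $0$. Type
$(1,1,2)$ has genus $q$; take $I(a)=S$. For even $q$, the divisor
$B_a'$ is a rational place, so $w_a$ has $q+1$ fixed points. For odd
$q$, the two fields $L$ are quadratic twists of genus one, so their
class numbers add up to $2q+2$. In both cases $X$ is hyperelliptic.

\smallskip
\emph{The case $g_F=0$, $m\geq5$, $q\geq3$.} If $\#S\geq7$, then
$q\geq4$ and $\mu\geq(q-1)^5/(q+1)>\beta(q)$. If $q=4$ and $S$ consists
of the five rational places, then $g(X)=0$. In all other cases a
rational place lies outside $S$, so $\Pi\leq2(q^4-1)$. This fails for
five rational places and $q\geq8$. Otherwise $\Pi\geq(q-1)^2(q^3-1)$,
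and only $q=3$ with types $(1,2,2)$ and $(1,1,3)$ remains.

For type $(1,2,2)$ the genus is $9$. We may assume that $S$ consists of
$1/T$ and the two factors of $a=T^4+1$. The field $F(\sqrt{-a})$ has
class number $4$. So $w_a$ has $8$ fixed points, and $X$ is not
hyperelliptic.

For type $(1,1,3)$ the genus is $6$. Take $S=\{T,1/T,P\}$ with $P$ a
monic cubic. Then $\#\Fix(w_{TP})=2h_L$ for $L=F(\sqrt{-TP})$, and
$h_L\in\{1,3,5\}$. If $h_L=1$, then $P(1)=1$ and $P(-1)=-1$, which
gives $\#\Fix(w_P)=6$. So some involution has $6$ or $10$ fixed points,
and $X$ is not hyperelliptic.

\smallskip
\emph{The case $g_F=0$, $m\geq5$, $q=2$.} Here $\Pi=3\mu<108$. There is
one quadratic place and there are two cubic places, so $S$ has at most
two nonrational places. If a rational place lies outside $S$, then
$\Pi\leq30$, and the type is $(1,1,3)$, $(1,1,4)$ or $(1,2,3)$.
Otherwise $S$ has three rational and two nonrational places. The bound
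$\alpha(4)$ forces the quadratic place into $S$. The bound $\alpha(8)$
then leaves the types $(1,1,1,2,3)$ and $(1,1,1,2,4)$.

Type $(1,1,3)$ has genus $2$. Type $(1,1,1,2,4)$ has genus $16$. There
each $B_a'$ is zero or a cubic place, so no involution has $17$ fixed
points. The table covers the other cases up to $\PGL_2(\F_2)$. It takes
$I(a)=S$, and $1/T\in S$ in each row.
$$
\begin{array}{l|l|c|c}
a&B_a&\#\Fix(w_a)&g(X)\\ \hline
T(T^4+T+1)&2\,[T+1]&7&6\\
T(T^4+T^3+T^2+T+1)&[T^2+T+1]&5&6\\
(T^2+T+1)(T^3+T+1)&2\,[T]&7&8\\
(T^4+T)(T^3+T+1)&[T^3+T^2+1]&9&8
\end{array}
$$
Exactly the first and last rows are hyperelliptic.

\smallskip
Now let $g_F\geq1$, and let $\ell$ be the least $q_x$. By \eqref{mu},
$q^{3g_F-3}\rho(\ell)^3<\beta(\ell)$. So either $g_F=1$ and $q\leq4$,
or $g_F=q=2$. Write $h=h_F$. In genus one, $h$ is the number of
rational places, and $P_F(q)=(q-1)(q^2-1)+qh$.

\smallskip
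\emph{The case $g_F=q=2$.} If $S$ has a nonrational place, \eqref{mu}
gives $\mu>45>\beta(2)$. So $S$ consists of $s$ rational places, with
$s$ odd, and $\mu>512/27>\alpha(8)$. Then $F$ has no other places of
degree at most $3$. Counting effective divisors of degrees $2$ and $3$
by Riemann--Roch gives $\binom{s+1}2=h+2$ and $\binom{s+2}3=3h$. Thus
$s(s+1)(7-s)=36$, which has no solution with $s\geq3$.

\smallskip
\emph{The case $g_F=1$, $q=3,4$.} If the type is not $(1,1,1)$, then
$\mu>\Pi>\beta(q)$. So the type is $(1,1,1)$ and $h\geq3$. For $q=4$ we
get $\mu\geq171/5>\beta(4)$. For $q=3$ we get $\mu>\alpha(3)$, so $h=3$
and $g(X)=6$. Let $I(a)$ consist of two places of $S$. The field $L$ in
which the third place is inert has genus $2$ and two rational places.
So $P_L(u)=P_F(u)(1-u+3u^2)$, and $w_a$ has $6$ fixed points. Hence $X$
is not hyperelliptic.

\smallskip
\emph{The case $g_F=1$, $q=2$.} For $h=1,\dots,5$ the numbers of
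quadratic and cubic places are $(2,4)$, $(3,4)$, $(3,2)$, $(2,0)$,
$(0,0)$. Since $\mu=(2h+3)\Pi/3<36$, the set $S$ has at most one cubic
place. So $\mu\leq\alpha(8)$ when $h\leq3$. For $h=1,\dots,5$ we obtain
$\Pi\leq11,7,6,9,8$. The bound $\alpha(4)$ excludes type $(1,1,3)$ for
$h=2$. If $h=4$ and $S$ has a quadratic place, the bound $\alpha(2)$
forces all four rational places into $S$.

The remaining candidates with a nonrational place are as follows. The
last column comes from $\deg B_a\leq m/2$ and the list of places
outside $S$.
$$
\begin{array}{c|l|c|c}
h&\text{type}&g(X)&\#\Fix(w_a)\\ \hline
1&(1,2,2)&16&\leq5\\
2&(1,1,2)&8&\leq5\\
3&(1,1,2)&10&\leq7\\
4&(1,1,1,1,2)&12&\leq5
\end{array}
$$
Since $\Aut(X)=W$, none of these is hyperelliptic.

Finally, type $(1,1,1,1,1)$ has genus $0$, and type $(1,1,1)$ has genus
$2h-6$. For $h=4$ this is case (c). For $h=5$, take $I(a)=\{x,x'\}$.
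Then $B_a$ is the point $(x+x')/2$ of $C(\F_2)\cong\Z/5\Z$. This group
has no $3$-torsion, so $B_a\notin S$ for some pair $x,x'\in S$. That
involution has $3$ fixed points on a curve of genus $4$, so $X$ is not
hyperelliptic. \hfill$\square$

\begin{rem}
If $g_F\geq1$ and $F$ has a rational place, part (1) gives
$\gon(X)=(1+O(1/q))N$ with an absolute implied constant. For $g_F=0$
the proof of (3) gives no rate of convergence, and it does not show
that the convergence is uniform in $m$. When $m$ grows with $q$, we
have proved only that $\gon(X)/N$ lies between $1-O(1/q)$ and $2$.
\end{rem}

\end{document}
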